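\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\clock}{\mathsf{t}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Congested transport with integrable densities]{Monge solutions and Lagrangian flows for\\ congested transport with integrable densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study optimal transport with congestion in a convex domain, between two measures which are only assumed to be absolutely continuous. We estimate the difference quotients of the direction of the optimal flux, which is governed by a very degenerate elliptic equation with an $L^1$ right-hand side. We deduce that optimal paths do not branch, we construct the Dacorogna--Moser flow, and we show that whenever the cost is finite there is a solution given by an invertible map.
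\end{abstract}

\maketitle

\section{Introduction}

\subsection{Optimal transport with congestion}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded convex open set, and let $\rho_0,\rho_1\in L^1(\Omega)$ be nonnegative with the same integral. A traffic plan from $\rho_0$ to $\rho_1$ is a measure $Q$ on curves in $\overline\Omega$ whose initial and final points are distributed according to $\rho_0$ and $\rho_1$. Its intensity $i_Q$ is the measure defined by
\begin{equation}\label{e:intensity}
\int\varphi\,di_Q=\int\Big(\int_\gamma\varphi\,ds\Big)\,dQ(\gamma)\,.
\end{equation}
The congested transport problem of Carlier, Jimenez and Santambrogio \cite{CJS}, whose solutions model Wardrop equilibria in a continuum, is
\begin{equation}\label{e:lagr}
\min_Q\int_\Omega h(i_Q)\,dx\,,\qquad h(t)=\kappa t+\frac{t^q}{q}\,,
\end{equation}
where $1<q<\infty$, $\kappa\geq0$, and the cost is infinite unless $i_Q\in L^q$. By rescaling the mass we may suppose that $\kappa\in\{0,1\}$. The relevant case for traffic is $\kappa=1$, in which even an empty road has a positive cost per unit length.

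The Eulerian counterpart of \eqref{e:lagr} is Beckmann's problem \cite{Be},
\begin{equation}\label{e:beck}
\min\Big\{\int_\Omega h(|\sigma|)\,dx\;:\;\div\sigma=f\ \text{in }\Omega,\quad\sigma\cdot n=0\ \text{on }\partial\Omega\Big\},\qquad f=\rho_0-\rho_1\,.
\end{equation}
Its solution has the form
\begin{equation}\label{e:pde}
\sigma=\big(|\nabla u|-\kappa\big)_+^{p-1}\frac{\nabla u}{|\nabla u|}\,,\qquad p=\frac q{q-1}\,.
\end{equation}
For $\kappa=0$ the equation $\div\sigma=f$ is the $p$-Laplace equation. For $\kappa=1$ it loses its ellipticity on the whole set $\{|\nabla u|\leq1\}$.

We are interested in Monge's question for \eqref{e:lagr}: is there an optimal plan in which all the mass starting at $x$ follows a single path $\gamma_x$?

\subsection{The Dacorogna--Moser flow for regular densities}

The natural candidate is the flow of Dacorogna and Moser \cite{DM},
\begin{equation}\label{e:ode}
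\frac{\partial X}{\partial t}(t,x)=\frac{\sigma\big(X(t,x)\big)}{\rho_t\big(X(t,x)\big)}\,,\qquad X(0,x)=x\,,\qquad\rho_t=(1-t)\rho_0+t\rho_1\,.
\end{equation}
Brasco, Carlier and Santambrogio \cite{BCS} gave a meaning to \eqref{e:ode} for Lipschitz densities bounded away from zero, by proving Sobolev estimates on $\sigma$ and applying the theory of DiPerna and Lions \cite{DL}. For general data one has only superposition solutions \cite{BCS,BP,S}, which may spread the mass at $x$ over many paths.

More has since been learned about \eqref{e:pde}. The flux is continuous in the interior when $f\in L^s$ with $s>d$, see \cite{SV,CF}, and interior Sobolev estimates for a nonlinear function of $\nabla u$ hold when $f$ is slightly better than $L^d$, see \cite{CGHP}. For $\kappa=0$, Cianchi and Maz'ya \cite{CM} proved that $\sigma\in W^{1,2}$ when $f\in L^2$. When $f$ is only integrable, however, $\sigma$ need not be $BV$ even in the linear case $\kappa=0$, $q=2$, so neither \cite{DL} nor \cite{A2} applies.

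Without congestion, that is for $h(t)=t$, Monge's problem was solved by Evans and Gangbo \cite{EG} for Lipschitz densities, by means of a flow of the type \eqref{e:ode}. It was then solved for integrable densities in \cite{CFM,TW,A1}, using the fact that optimal paths are segments. To our knowledge this second step has remained open for \eqref{e:lagr}, where the paths are geodesics of an unknown metric which may be unbounded and discontinuous.

\subsection{The case of integrable densities: results and outline of the argument}

We make no assumption on $\rho_0,\rho_1\in L^1(\Omega)$ except that the minimum in \eqref{e:beck} is finite, which is automatic when $q<d/(d-1)$. We prove that all optimal plans are carried by one family of curves which neither branch nor merge (Theorem~\ref{t:nonbranch}), and that there is an optimal plan given by an invertible map (Theorem~\ref{t:monge}). For positive densities this plan is the unique flow of \eqref{e:ode} which has marginals $\rho_t$ and leaves the zeros of $\sigma$ at rest (Theorem~\ref{t:flow}).

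These results follow from an estimate on the direction $e=\sigma/|\sigma|$, namely
\begin{equation}\label{e:introquot}
\frac{|e(x)-e(y)|}{|x-y|}\leq\frac{W(x)}{|\sigma(x)|}+\frac{W(y)}{|\sigma(y)|}\,,\qquad\lim_{\lambda\to\infty}\lambda\,\big|\{W>\lambda\}\big|=0\,.
\end{equation}
The weight $1/|\sigma|$ is exactly compensated by the intensity $|\sigma|$ of an optimal plan.

Let us explain where \eqref{e:introquot} comes from. Suppose first that $f\in L^2$. An integration by parts controls in $L^2$ the derivative of $|\sigma|$ along the flux. For $\kappa=1$ it controls the transversal derivatives only with a weight $\alpha=\min\{1,|\sigma|^{(q-1)/2}\}$. Consider a point where the controlled quantities are at most $\lambda$ on average, and put $\ell\sim|\sigma|/\lambda$. The usual maximal function argument yields a Taylor expansion of $u$ up to the radius $\alpha\ell$, whereas \eqref{e:introquot} requires the radius $\ell$. Between these two scales the ball may be largely filled by the degenerate set. We bridge the gap by a geometric argument. The streamline through the point is almost straight over a length $\ell$, and $u$ increases along it at rate at least $1$, while $u$ is almost $1$-Lipschitz along most segments nearby. Hence $u$ is trapped between two cones with vertices on the streamline.

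To pass from $L^2$ to $L^1$ we cannot split $f$ and add the corresponding solutions. Instead we modify $u$ on a set of measure $o(1/\lambda)$, in such a way that the new datum has squared $L^2$ norm $o(\lambda)$. The Taylor expansion is formulated in measure, and so it survives this modification.

\subsection{Related techniques and limits of the results}

The integration by parts is classical \cite{G}, and is used for quasilinear equations in \cite{CM}. The comparison with cones is a perturbative form of the argument giving the Lipschitz continuity of ray directions in \cite{EG,CFM}. The modification of $u$ rests on the $L^1$ estimate of Brezis and Strauss \cite{BS}. It is a nonlinear version of partial balayage \cite{GS}, which has been used in place of the Calder\'on--Zygmund decomposition for linear weak type estimates in \cite{OSS}. Our proof that $f$ vanishes on $\{\sigma=0\}$ extends a property of the Laplacian, see \cite{APR}. To go from \eqref{e:introquot} to uniqueness we use the logarithmic functional of Crippa and De Lellis \cite{CDL}, and the observation of Bouchut and Crippa \cite{BC} that a weak $L^1$ bound with arbitrarily small constant suffices for this purpose.

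We need the convexity of $\Omega$ and the absolute continuity of both measures. In Theorem~\ref{t:flow} the condition that the zeros of $\sigma$ stay at rest is part of the notion of flow; we do not prove that it follows from the other conditions.

\subsection{Plan of the paper}

Section~\ref{s:back} collects facts on fluxes, traffic plans and averages along segments. The Taylor expansion is proved in Section~\ref{s:smooth} for a regularized equation. In Section~\ref{s:quot} we remove the regularization and obtain \eqref{e:introquot}. Section~\ref{s:stream} contains the non-branching theorem, and Section~\ref{s:monge} the existence, uniqueness and stability of the transport.

\subsection{Conventions on constants and notation}

The letters $C$ and $c$ stand for positive constants which can change at each occurrence. They depend only on $d$, $q$ and a parameter $\eta$, and from Section~\ref{s:quot} on also on $\Omega$. We write $|E|$ for the Lebesgue (outer) measure of $E$, and $\int_{[x,z]}F$ for the integral of $F$ along a segment with respect to arclength.

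\section{Background material}\label{s:back}

\subsection{Fluxes and potentials}

Set $H(\sigma)=h(|\sigma|)$. Its Legendre transform $H^*(\xi)=(|\xi|-\kappa)_+^p/p$ is convex and $C^1$, and \eqref{e:pde} reads $\sigma=\nabla H^*(\nabla u)$. Note that
\begin{equation}\label{e:invert}
\nabla H^*(\xi)=\sigma\neq0\qquad\text{implies}\qquad\xi=h'(|\sigma|)\,\sigma/|\sigma|\,.
\end{equation}
From now on the equation $\div\sigma=f$ includes the boundary condition: it means that
\begin{equation}\label{e:weak}
\int_\Omega\sigma\cdot\nabla\varphi\,dx=-\int_\Omega f\varphi\,dx\qquad\text{for every }\varphi\in C^1(\R^d).
\end{equation}
We call $f\in L^1(\Omega)$ \emph{admissible} if \eqref{e:weak} has a solution in $L^q$. For such a solution, \eqref{e:weak} extends by approximation to $\varphi\in W^{1,p}\cap L^\infty(\Omega)$, and to all $\varphi\in W^{1,p}(\Omega)$ if $f$ is bounded. A \emph{potential} for $f$ is a function $u\in W^{1,p}(\Omega)$ with $\div\nabla H^*(\nabla u)=f$.

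\begin{lemma}\label{l:potential}
Every admissible $f$ has a potential. For any potential $u$, the field $\sigma=\nabla H^*(\nabla u)$ is the unique minimizer of \eqref{e:beck}. If $f$ is bounded, the potentials are the minimizers in $W^{1,p}(\Omega)$ of
$$J_f(v)=\int_\Omega\big(H^*(\nabla v)+fv\big)\,dx\,.$$
\end{lemma}

\begin{proof}
If $f=\div\sigma_0$ with $\sigma_0\in L^q$, the functional $\int(H^*(\nabla u)-\sigma_0\cdot\nabla u)$ is convex and coercive modulo constants, and its minimizers are potentials. For any competitor $\tilde\sigma\in L^q$ we have $H(\tilde\sigma)\geq H(\sigma)+\nabla u\cdot(\tilde\sigma-\sigma)$, and the last term has zero integral. Uniqueness follows from the strict convexity of $H$, and the last assertion from the convexity of $J_f$.
\end{proof}

For $\kappa=1$ the potential need not be unique up to constants. We always fix Borel representatives of the data, of $u$ and of $\nabla u$, and we define $\sigma$ pointwise by \eqref{e:pde}. We put
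$$Z=\{x\in\Omega:\sigma(x)=0\},\qquad e=\sigma/|\sigma|\ \text{ on }\Omega\setminus Z,\qquad e=0\ \text{ elsewhere.}$$

\subsection{Traffic plans}

Plans are finite Borel measures on the set of Lipschitz curves defined on $[0,1]$, endowed with the uniform distance. We do not distinguish between a curve and its reparametrizations, and we usually describe it by arclength, as $\gamma:[0,L]\to\overline\Omega$. A \emph{streamline} is such a curve with $\gamma'(s)=e(\gamma(s))$ for a.e.~$s$. In particular $\gamma(s)\in\Omega\setminus Z$ for a.e.~$s$. The case $L=0$ is allowed.

\begin{lemma}\label{l:plans}
Let $f=\rho_0-\rho_1$ be admissible, with optimal flux $\sigma$. Every plan $Q$ from $\rho_0$ to $\rho_1$ has cost at least $\int H(\sigma)$. If equality holds, then $i_Q=|\sigma|$ and $Q$-a.e.~curve is a streamline.
\end{lemma}

\begin{proof}
Suppose $i_Q\in L^q$, and define $\sigma_Q$ by $\int\psi\cdot\sigma_Q=\int\int_\gamma\psi\cdot\gamma'\,ds\,dQ$ for bounded Borel fields $\psi$. Then $|\sigma_Q|\leq i_Q$ and $\div\sigma_Q=f$, so that $\int h(i_Q)\geq\int H(\sigma_Q)\geq\int H(\sigma)$. Equality forces $\sigma_Q=\sigma$ and $i_Q=|\sigma|$. Taking $\psi=e$ we then get $\int\int_\gamma(1-e\cdot\gamma')\,ds\,dQ=0$.
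\end{proof}

We shall use Smirnov's theorem \cite{Sm} in the following form, see also \cite{PS}.

\begin{theorem}[Smirnov]\label{t:smirnov}
Let $A\in L^1(\R^n;\R^n)$ have compact support, and let $\div A=\nu_0-\nu_1$ in $\R^n$, where $\nu_0,\nu_1$ are mutually singular finite nonnegative measures. Assume that the only divergence-free field of the form $aA$, with $0\leq a\leq1$, is zero. Then there is a plan $\Pi$ from $\nu_0$ to $\nu_1$ with $i_\Pi=|A|$, such that $\Pi$-a.e.~curve $\omega$ is tangent to $A$, that is $\omega'=(A/|A|)(\omega)$ a.e.
\end{theorem}

\subsection{Averages along segments}

We denote by $M$ the centered Hardy--Littlewood maximal operator on $\R^d$. It is bounded on $L^s$ for $s>1$ and of weak type $(1,1)$. Functions are extended by zero outside their domain.

\begin{lemma}\label{l:segments}
Let $D$ be convex and open, $x,y,P\in D$, $r>0$ and $0<t\leq1$. If $|P+t(x-P)-y|\leq(K-1)tr$ for some $K\geq1$, then for every Borel function $F\geq0$ on $D$
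\begin{equation}\label{e:homothety}
\frac1{|B_r|}\int_{D\cap B_r(x)}F\big(P+t(z-P)\big)\,dz\leq\frac{K^d}{|B_{Ktr}|}\int_{B_{Ktr}(y)}F\,dz\leq K^dMF(y)\,.
\end{equation}
Moreover, for every $b\geq1$,
\begin{equation}\label{e:radial}
\frac1{|B_r|}\int_{D\cap B_r(x)}\Big(\int_{[x,z]}F\Big)^b\,dz\leq r^bM(F^b)(x)\,.
\end{equation}
\end{lemma}

\begin{proof}
The map $z\mapsto P+t(z-P)$ has Jacobian $t^d$ and sends $D\cap B_r(x)$ into $D\cap B_{Ktr}(y)$. This gives \eqref{e:homothety}. For \eqref{e:radial}, use Jensen's inequality in $t$, and then \eqref{e:homothety} with $P=y=x$ and $K=1$.
\end{proof}

\section{Second order estimates for smooth solutions}\label{s:smooth}

For $0<\eps\leq1$ we choose a smooth function on $[0,\infty)$ which has positive derivative, is a multiple of $t$ near $0$, and equals $h'$ on $[\eps,\infty)$. We call $h_\eps$ its primitive with $h_\eps(\eps)=h(\eps)$. Then $H_\eps(\sigma)=h_\eps(|\sigma|)$ and $H_\eps^*$ are smooth, with positive definite Hessians, and
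\begin{equation}\label{e:approxH}
|H_\eps^*-H^*|\leq C\eps\,,\qquad|\nabla H_\eps^*-\nabla H^*|\leq\eps\qquad\text{on }\R^d.
\end{equation}
In this section $D$ is a smooth bounded convex domain, $u\in C^\infty(\overline D)$, and
\begin{equation}\label{e:smoothsetting}
\sigma=\nabla H_\eps^*(\nabla u)\,,\qquad f=\div\sigma\,,\qquad\sigma\cdot n=0\ \text{ on }\partial D.
\end{equation}
We write $m=|\sigma|$ and $e=\sigma/m$, and we set
$$\alpha(t)=\begin{cases}1&\text{if }\kappa=0,\\ \min\{1,t^{(q-1)/2}\}&\text{if }\kappa=1,\end{cases}\qquad\quad\Gamma(t)=t\,\alpha(t)\,.$$

\begin{lemma}\label{l:G}
There is a continuous function $G\geq0$ on $\overline D$ with $\|G\|_{L^2}\leq\|f\|_{L^2}$ and $|f|\leq\sqrt d\,G$, such that on $\{m>\eps\}$
\begin{equation}\label{e:G}
|e\cdot\nabla m|\leq G,\quad\alpha(m)|\nabla m|\leq CG,\quad|(\sigma\cdot\nabla)e|\leq C\alpha(m)G,\quad|D^2u|\leq C\frac{h'(m)}mG\,.
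\end{equation}
\end{lemma}

\begin{proof}
We have $D^2u=D^2H_\eps(\sigma)D\sigma$. At a given point, choose an orthonormal basis in which $D^2H_\eps(\sigma)$ is diagonal, with entries $\mu_i>0$. Then $\partial_j\sigma_i=u_{ij}/\mu_i$, and we can define $G$ by
$$G^2=\tr(D\sigma\,D\sigma)=\sum_{i,j}\frac{u_{ij}^2}{\mu_i\mu_j}\,.$$
Clearly $|f|\leq\sqrt d\,G$. We have $f^2-G^2=\div\big(f\sigma-(\sigma\cdot\nabla)\sigma\big)$. Since $\sigma$ is tangent to $\partial D$ and $D$ is convex,
$$\int_D(f^2-G^2)\,dx=-\int_{\partial D}n\cdot(\sigma\cdot\nabla)\sigma=\int_{\partial D}\sigma\cdot(\sigma\cdot\nabla)n\geq0\,.$$
Where $m>\eps$ we take $e$ as first basis vector. Then $\mu_1=h''(m)$, $\mu_i=h'(m)/m$ for $i\geq2$, and
$$\frac{\mu_1}{\mu_2}=\frac{(q-1)m^{q-1}}{\kappa+m^{q-1}}$$
is comparable to $\alpha(m)^2$. Moreover $\partial_jm=u_{1j}/\mu_1$, and $m\,\partial_1e_i=u_{i1}/\mu_2$ for $i\geq2$. All the bounds in \eqref{e:G} now follow from $|u_{ij}|\leq\sqrt{\mu_i\mu_j}\,G$.
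\end{proof}

Since $\Gamma'\leq C\alpha$, the second bound in \eqref{e:G} shows that the function $\phi=\Gamma(\max\{m,\eps\})$ satisfies
\begin{equation}\label{e:phi}
|\phi(z)-\phi(y)|\leq C\int_{[y,z]}G\qquad\text{for all }y,z\in D.
\end{equation}

The next definition will also be used for nonsmooth potentials on $D=\Omega$.

\begin{definition}[Regular point]\label{d:regular}
Let $\lambda>0$ and $0<\eta<1$. A point $x\in D$ is \emph{$(\lambda,\eta)$-regular} for a potential $u$ with flux $\sigma$ if $\sigma(x)\neq0$ and if, for every $0<r<|\sigma(x)|/\lambda$, the set of $z\in D\cap B_r(x)$ such that
$$\big|u(z)-u(x)-\nabla u(x)\cdot(z-x)\big|>\lambda r^2\,\frac{|\nabla u(x)|}{|\sigma(x)|}$$
has measure at most $\eta|B_r|$.
\end{definition}

\begin{propos}[Taylor expansion in measure]\label{p:smooth}
Assume \eqref{e:smoothsetting}. For every $\lambda>0$ there is a Borel set $\Sigma\subset D$ with
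$$|\Sigma|\leq C\lambda^{-2}\|f\|_{L^2}^2$$
such that every $x\in D\setminus\Sigma$ with $|\sigma(x)|\geq8\eps$ is $(\lambda,\eta)$-regular. The constant $C$ depends only on $d$, $q$ and $\eta$.
\end{propos}

\begin{proof}
It suffices to obtain $(K\lambda,\eta)$-regularity for a large constant $K$, and then to replace $\lambda$ by $\lambda/K$.

\medskip

{\sc Step 1. The exceptional set.} Put
$$\beta=\frac{2(q-1)}{q+1}\,,\qquad b=\max\{1,\beta\}<2\,,\qquad N=\big(M(G^b)\big)^{1/b}.$$
Then $G\leq MG\leq N$ in $D$, and $\|N\|_{L^2}\leq C\|f\|_{L^2}$. Let $Y_\tau$ be the flow of $\sigma$, which is a group of diffeomorphisms of $D$. We define $\Sigma=\{N>\lambda\}\cup\Sigma^+\cup\Sigma^-$, where
$$\Sigma^\pm=\Big\{x\in D\;:\;\int_0^{1/\lambda}N^b\big(Y_{\pm\tau}(x)\big)\,d\tau>2\lambda^{b-1}\Big\}.$$
For $x\in\Sigma^+$ let $\tau_x<1/\lambda$ be the first time at which the integral reaches $2\lambda^{b-1}$. H\"older's inequality gives $\int_0^{\tau_x}N(Y_\tau(x))\,d\tau\leq2$. As $|\div\sigma|\leq\sqrt d\,N$, it follows that $\det DY_\tau(x)\geq c$ for $0\leq\tau\leq\tau_x$. The times at which $N\leq\lambda$ contribute at most $\lambda^{b-1}$ to the integral. Therefore
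$$\lambda^{b-1}|\Sigma^+|\leq\int_{\Sigma^+}\int_0^{\tau_x}\big(N^b\ind_{\{N>\lambda\}}\big)\big(Y_\tau(x)\big)\,d\tau\,dx\leq\frac C\lambda\int_{\{N>\lambda\}}N^b\,dx\leq C\lambda^{b-3}\|N\|_{L^2}^2\,.$$
The same holds for $\Sigma^-$, and the bound on $|\Sigma|$ follows.

We now fix $x\notin\Sigma$ with $\delta=m(x)\geq8\eps$, and $0<r<\delta/(K\lambda)$. We set $\theta=\lambda r/\delta<1/K$. We have to prove that
\begin{equation}\label{e:goal}
\big|u(z)-u(x)-\nabla u(x)\cdot(z-x)\big|\leq C\,r\theta\,h'(\delta)
\end{equation}
for all $z\in D\cap B_r(x)$ outside a set of measure $\eta|B_r|$, with $C$ independent of $K$.

\medskip

{\sc Step 2. Small radii.} Suppose that $\theta\leq c_1\alpha(\delta)$, for a small constant $c_1$. By \eqref{e:radial} and Markov's inequality, outside a set of measure $\eta|B_r|$ we have
$$\int_{[x,z]}G\leq\frac{r\lambda}\eta=\frac{\theta\delta}\eta\leq\frac{c_1}\eta\,\Gamma(\delta)\,.$$
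Note that $\Gamma(\delta/2)\leq\Gamma(\delta)/2$ and $\Gamma(2\delta)\geq2\Gamma(\delta)$. Hence, if $c_1$ is small enough, \eqref{e:phi} shows that $\delta/2<m<2\delta$ on $[x,z]$. The last bound in \eqref{e:G} then gives $|\nabla u-\nabla u(x)|\leq C\theta h'(\delta)$ on this segment, and \eqref{e:goal} follows.

We fix $c_1$ and require $K\geq1/c_1$. This settles all the cases with $\alpha(\delta)=1$. In the rest of the proof we can thus assume that
\begin{equation}\label{e:large}
\kappa=1\,,\qquad\delta<1\,,\qquad\alpha(\delta)=\delta^{(q-1)/2}\leq C\theta\,,\qquad\theta\leq1\,.
\end{equation}

\medskip

{\sc Step 3. The streamline through $x$.} Since $x\notin\Sigma^\pm$, we have $\int_0^{1/\lambda}G(Y_{\pm\tau}(x))\,d\tau\leq2$. Along the flow, $\frac d{d\tau}\log m=e\cdot\nabla m$ and $\frac d{d\tau}e=(\sigma\cdot\nabla)e$. By \eqref{e:G} and a continuity argument, $\delta/8<m<8\delta$ and $|e-e(x)|\leq C\alpha(\delta)$ on $\{Y_\tau(x):|\tau|\leq1/\lambda\}$. We set
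$$\ell=\frac\delta{8\lambda}\,,\qquad\text{so that}\qquad r=8\theta\ell\,.$$
Passing to arclength, we obtain a curve $\gamma:[-\ell,\ell]\to D$ with $\gamma(0)=x$ and
\begin{equation}\label{e:curve}
|\gamma'-e(x)|\leq C\theta\,,\qquad(u\circ\gamma)'\geq1\,,\qquad\phi\circ\gamma\leq C\delta\theta\,,\qquad\int_{-\ell}^\ell N^b(\gamma)\,ds\leq C\ell\lambda^b.
\end{equation}

\medskip

{\sc Step 4. The slope of $u$ along nearby segments.} Let $P=\gamma(-\ell)$ and $y_t=\gamma(t\ell-\ell)$ for $0<t\leq1$. The first bound in \eqref{e:curve} gives $|P+t(x-P)-y_t|\leq Ct\ell\theta\leq Ctr$, so \eqref{e:homothety} applies with $y=y_t$. Also $|z-P|\leq9\ell$ for $z\in B_r(x)$. Taking $F=G$ and integrating in $t$, we find
\begin{equation}\label{e:avG}
\frac1{|B_r|}\int_{D\cap B_r(x)}\Big(\int_{[P,z]}G\Big)dz\leq C\ell\int_0^1N(y_t)\,dt\leq C\ell\lambda\leq C\,.
\end{equation}
Next we take $F=\phi^b$. By \eqref{e:phi} and \eqref{e:radial}, its mean over $B_{Ctr}(y_t)$ is at most $C\phi(y_t)^b+Cr^bN(y_t)^b$. Using \eqref{e:curve} and $r\lambda=\delta\theta$, we get
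\begin{equation}\label{e:avphi}
\frac1{|B_r|}\int_{D\cap B_r(x)}\Big(\int_{[P,z]}\phi^b\Big)dz\leq C\ell(\delta\theta)^b.
\end{equation}
Hence, for $z$ outside a set of measure $\eta|B_r|/2$, the inner integrals in \eqref{e:avG} and \eqref{e:avphi} are at most $C$ and $C\ell(\delta\theta)^b$ respectively.

Fix such a point $z$. By \eqref{e:phi} we have $\phi\leq C$ on $[P,z]$, and so on this segment
$$|\nabla u|=h_\eps'(m)\leq1+\max\{m,\eps\}^{q-1}\leq1+C\phi^\beta.$$
From \eqref{e:large} we have $\delta\theta\leq C\theta^{(q+1)/(q-1)}$, that is $(\delta\theta)^\beta\leq C\theta^2$. Since $\beta\leq b$, H\"older's inequality yields
\begin{equation}\label{e:almostlip}
u(z)-u(P)\leq|z-P|+C\ell(\delta\theta)^\beta\leq|z-P|+Cr\theta\,.
\end{equation}

\medskip

{\sc Step 5. Comparison with cones.} By \eqref{e:curve} we have $u(x)-u(P)\geq\ell$. Since $|x-P|\leq\ell$, we also have
$$|z-P|\leq\frac{\ell^2+|z-P|^2}{2\ell}\leq\ell+\frac{x-P}\ell\cdot(z-x)+\frac{r^2}{2\ell}\leq\ell+e(x)\cdot(z-x)+Cr\theta\,.$$
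Together with \eqref{e:almostlip} this gives $u(z)-u(x)\leq e(x)\cdot(z-x)+Cr\theta$. The same argument for $-u$, with vertex $\gamma(\ell)$, gives the matching lower bound outside another set of measure $\eta|B_r|/2$. Finally $|\nabla u(x)-e(x)|=\delta^{q-1}\leq C\theta$ and $h'(\delta)\geq1$. This proves \eqref{e:goal}.
\end{proof}

\section{Difference quotients of the direction of the flux}\label{s:quot}

We now go back to the exact equation in $\Omega$. Since potentials are not unique, the approximation in the next proof is built so as to converge to a prescribed one.

\begin{propos}[Bounded data]\label{p:bounded}
Let $v$ be a potential for $f\in L^\infty(\Omega)$, with flux $\sigma$ and zero set $Z$. Then $f=0$ a.e.~on $Z$. Moreover, for every $\lambda>0$, the points of $\Omega\setminus Z$ which are not $(\lambda,\eta)$-regular for $v$ form a set of measure at most $C\lambda^{-2}\|f\|_{L^2}^2$.
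\end{propos}

\begin{proof}
{\sc Step 1. Approximation.} We choose smooth convex domains $\Omega_n$ with $\overline\Omega\subset\Omega_n\subset\Omega+B_{1/n}$. We extend $v$ to $W^{1,p}(\R^d)$, and take smooth functions $v_n\to v$ in this space. We also take uniformly bounded functions $f_n\in C_c^\infty(\Omega)$, with zero mean, converging a.e.~to $f$. Let $u_n$ minimize
$$\int_{\Omega_n}\Big(H_{1/n}^*(\nabla u)+f_nu+\log\cosh(u-v_n)\Big)\,dx\,.$$
Then $\sigma_n=\nabla H_{1/n}^*(\nabla u_n)$ has zero normal component on $\partial\Omega_n$, and
$$\div\sigma_n=F_n:=f_n+\tanh(u_n-v_n)\,.$$
For fixed $n$ the eigenvalues of $D^2H_{1/n}^*(\xi)$ are comparable to $(1+|\xi|)^{p-2}$, and $F_n$ is bounded. Thus $u_n$ is bounded by Moser iteration, and its gradient is H\"older continuous up to the boundary by the regularity theorem for conormal problems in \cite{L}. Schauder theory then gives $u_n\in C^\infty(\overline\Omega_n)$.

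We compare $u_n$ with $v_n$ and use \eqref{e:approxH}. This shows first that $u_n$ is bounded in $W^{1,p}(\Omega)$, and then that
$$J_f(u_n)-J_f(v)+\int_\Omega\log\cosh(u_n-v_n)\,dx\leq o(1)\,.$$
By \eqref{e:weak}, $J_f(u_n)-J_f(v)$ is the integral of the nonnegative function
$$H^*(\nabla u_n)-H^*(\nabla v)-\sigma\cdot(\nabla u_n-\nabla v)\,.$$
Along a subsequence, this function and $u_n-v$ therefore tend to zero a.e.~in $\Omega$. At a point $x$ where this happens, $\nabla u_n(x)$ is bounded, and each of its cluster points $\xi$ satisfies $\nabla H^*(\xi)=\sigma(x)$. With \eqref{e:approxH} and \eqref{e:invert} we conclude that
\begin{equation}\label{e:conv}
u_n\to v\ \text{ and }\ \sigma_n\to\sigma\ \text{ a.e.~in }\Omega,\qquad\nabla u_n\to\nabla v\ \text{ a.e.~in }\Omega\setminus Z.
\end{equation}
By dominated convergence, $F_n\ind_{\Omega_n}\to f\ind_\Omega$ in $L^2(\R^d)$.

\medskip

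{\sc Step 2. Regular points.} Let $\Sigma_n$ be the set given by Proposition~\ref{p:smooth} for $u_n$. By Fatou's lemma, $\Sigma=\liminf_n\Sigma_n$ has measure at most $C\lambda^{-2}\|f\|_{L^2}^2$. Let $x\in\Omega\setminus(Z\cup\Sigma)$ be a point at which \eqref{e:conv} holds. Then $x$ is $(\lambda,\eta)$-regular for infinitely many $u_n$. Given $r<|\sigma(x)|/\lambda$, almost every $z$ which satisfies the strict inequality of Definition~\ref{d:regular} for $v$ also satisfies it for $u_n$, for all large $n$. By Fatou's lemma again, $x$ is $(\lambda,\eta)$-regular for $v$.

\medskip

{\sc Step 3. The zero set.} Write $m_n=|\sigma_n|$. Choose $\delta_n\to0$ so slowly that $\delta_n>1/n$ and $|Z\cap\{m_n\geq\delta_n\}|\to0$. Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $V_n=\chi(m_n/\delta_n)\sigma_n$. Then $V_n\to0$ uniformly, and
$$\div V_n=\chi\Big(\frac{m_n}{\delta_n}\Big)F_n+\chi'\Big(\frac{m_n}{\delta_n}\Big)\frac{m_n}{\delta_n}\,\frac{\sigma_n}{m_n}\cdot\nabla m_n$$
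is bounded in $L^2$ by the first inequality in \eqref{e:G}. Hence $\div V_n\rightharpoonup0$ in $L^2(\Omega)$. On the other hand $\div V_n=F_n$ on $\{m_n<\delta_n\}$, so $\div V_n\to f$ in measure on $Z$. Therefore $f=0$ a.e.~on $Z$.
\end{proof}

\begin{lemma}[Modification on a small set]\label{l:modify}
Let $u$ be a potential for $f\in L^1(\Omega)$. Let $f_0\in L^\infty(\Omega)$ have zero mean, with $\|f-f_0\|_{L^1}\leq\eps$. For every $\lambda>0$ there exist $g\in L^\infty(\Omega)$ and a potential $v$ for $f_0+g$ such that
\begin{equation}\label{e:modify}
\|g\|_{L^\infty}\leq\lambda\,,\qquad\|g\|_{L^1}\leq\eps\,,\qquad\big|\{u\neq v\}\big|\leq\eps/\lambda\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $s_k(t)=\max\{-1,\min\{1,kt\}\}$, and let $j_k$ be its primitive vanishing at $0$. Let $v_k$ minimize
$$J_{f_0}(v)+\lambda\int_\Omega j_k(v-u)\,dx\,.$$
Since $j_k(t)\geq|t|-1$, minimizers exist and are bounded in $W^{1,p}(\Omega)$. The Euler--Lagrange equation says that $v_k$ is a potential for $f_0+g_k$, where $g_k=\lambda s_k(v_k-u)$. For every $\varphi\in W^{1,p}\cap L^\infty(\Omega)$ we then have
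$$\int_\Omega\big(\nabla H^*(\nabla v_k)-\nabla H^*(\nabla u)\big)\cdot\nabla\varphi\,dx+\int_\Omega g_k\varphi\,dx=\int_\Omega(f-f_0)\varphi\,dx\,.$$
For $\varphi=s_l(v_k-u)$ the first term is nonnegative, by the monotonicity of $\nabla H^*$. Letting $l\to\infty$ we obtain $\|g_k\|_{L^1}\leq\eps$.

Along a subsequence, $v_k\to v$ weakly in $W^{1,p}$, strongly in $L^p$ and a.e., while $g_k\to g$ weakly$*$ in $L^\infty$. Each $v_k$ minimizes $J_{f_0+g_k}$, so by lower semicontinuity $v$ minimizes $J_{f_0+g}$. The first two bounds in \eqref{e:modify} are clear. At a.e.~point of $\{u\neq v\}$ we have $|g_k|=\lambda$ for large $k$, and Fatou's lemma gives the third one.
\end{proof}

\begin{theorem}[Estimate on the direction]\label{t:quot}
Let $f$ be admissible, with optimal flux $\sigma$. Then $f=0$ a.e.~on $Z$. Moreover there is a Borel function $W:\Omega\to[1,\infty]$ with $\lambda|\{W>\lambda\}|\to0$ as $\lambda\to\infty$, such that
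\begin{equation}\label{e:quot}
|e(x)-e(y)|\leq|x-y|\left(\frac{W(x)}{|\sigma(x)|}+\frac{W(y)}{|\sigma(y)|}\right)\qquad\text{for all distinct }x,y\in\Omega\setminus Z.
\end{equation}
\end{theorem}

\begin{proof}
By convexity there is $c_0>0$ such that $|\Omega\cap B_{r/2}(x)|\geq c_0|B_r|$ for all $x\in\Omega$ and $r\leq2\diam\Omega$. We fix $\eta=c_0/8$ and a potential $u$ for $f$. Given $\eps>0$ we choose $f_0$ as in Lemma~\ref{l:modify}. Given also $\lambda>0$, we take $g$ and $v$ from that lemma, and we set $E=\{u\neq v\}$. Almost everywhere outside $E$, the functions $u$ and $v$ have the same gradient, and hence the same flux.

\medskip

{\sc Step 1. The zero set.} By Proposition~\ref{p:bounded}, $f_0+g=0$ a.e.~on $Z\setminus E$. Thus $\int_Z|f|\leq2\eps+\int_E|f|$. Taking $\lambda=1$ and letting $\eps\to0$ proves the first assertion.

\medskip

{\sc Step 2. Regular points.} Suppose that $x$ is $(\lambda,\eta)$-regular for $v$, that $u(x)=v(x)$ and $\nabla u(x)=\nabla v(x)$, and that $M\ind_E(x)\leq\eta$. Then $x$ is $(\lambda,2\eta)$-regular for $u$. Let $a(\lambda)$ be the measure of the set of points of $\Omega\setminus Z$ which are not $(\lambda,2\eta)$-regular for $u$. By Proposition~\ref{p:bounded} and \eqref{e:modify},
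$$a(\lambda)\leq C|E|+\frac C{\lambda^2}\|f_0+g\|_{L^2}^2\leq\frac{C\eps}\lambda+\frac C{\lambda^2}\|f_0\|_{L^2}^2\,.$$
As $a(\lambda)$ does not depend on $\eps$, it follows that $\lambda a(\lambda)\to0$. For each integer $j\geq0$ let $E_j$ be a Borel set of measure $a(2^j)$ which contains these points for $\lambda=2^j$, and define
$$W_0(x)=\inf\{2^j:x\notin E_j\}\,.$$
Then $\{W_0>2^j\}\subset E_j$, so that $\lambda|\{W_0>\lambda\}|\to0$. Every $x\notin Z$ with $W_0(x)<\infty$ is $(W_0(x),2\eta)$-regular for $u$.

\medskip

{\sc Step 3. Comparison of two expansions.} Let $x,y\in\Omega\setminus Z$ be distinct. Put $r=2|x-y|$ and $\theta_x=rW_0(x)/|\sigma(x)|$, and define $\theta_y$ likewise. We claim that
\begin{equation}\label{e:claim}
|e(x)-e(y)|\leq C(\theta_x+\theta_y)\,.
\end{equation}
This is trivial unless $\theta_x,\theta_y<1$, in which case Definition~\ref{d:regular} applies at both points with radius $r$. The set $\Omega\cap B_{r/2}(x)$ lies in $B_r(x)\cap B_r(y)$. Hence both expansions hold on a subset of $B_r(x)$ of measure at least $(c_0-4\eta)|B_r|=c_0|B_r|/2$. Their difference is an affine function with gradient $\nabla u(x)-\nabla u(y)$, whose modulus on this subset is at most $r\theta_x|\nabla u(x)|+r\theta_y|\nabla u(y)|$. A slab containing such a subset has width at least $cr$, and so
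$$|\nabla u(x)-\nabla u(y)|\leq C(\theta_x+\theta_y)\max\big\{|\nabla u(x)|,|\nabla u(y)|\big\}\,.$$
Since $e=\nabla u/|\nabla u|$, this implies \eqref{e:claim}. Thus \eqref{e:quot} holds with $W=CW_0$.
\end{proof}

\section{Regular streamlines: definition and non-branching}\label{s:stream}

From now on $f=\rho_0-\rho_1$ is admissible, and $\sigma$ and $W$ are as in Theorem~\ref{t:quot}. For $0<\zeta<1$ we define
$$U_\zeta=\min\left\{\frac W{|\sigma|},\frac1\zeta\right\}\qquad\text{on }\Omega\setminus Z,$$
and $U_\zeta=0$ elsewhere. We have $|\sigma|/\zeta\leq\zeta^{-p}$ where $|\sigma|\leq\zeta^{1-p}$, and $|\sigma|/\zeta\leq|\sigma|^q$ otherwise. Therefore
\begin{equation}\label{e:littleo}
\int_\Omega U_\zeta|\sigma|\,dx\leq\int_0^{\zeta^{-p}}\big|\{W>\lambda\}\big|\,d\lambda+\|\sigma\|_{L^q}^q=o\big(|\log\zeta|\big)\qquad\text{as }\zeta\to0.
\end{equation}
We fix once and for all a sequence $\zeta_k\to0$ along which the left-hand side of \eqref{e:littleo} is at most $2^{-k}|\log\zeta_k|$.

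\begin{definition}[Regular streamline]
A streamline $\gamma$ is \emph{regular} if
\begin{equation}\label{e:regstream}
\sum_k\frac1{|\log\zeta_k|}\int_\gamma U_{\zeta_k}\,ds+\int_\gamma\frac{\rho_0+\rho_1}{|\sigma|}\,ds<\infty\,.
\end{equation}
\end{definition}

This class of curves does not depend on the choice of a plan.

\begin{theorem}[Non-branching]\label{t:nonbranch}
The following properties hold:
\begin{itemize}
\item[(i)] If a plan $Q$ is concentrated on streamlines and $i_Q\leq K|\sigma|$ for some constant $K$, then $Q$-a.e.~streamline is regular. This applies to every plan from $\rho_0$ to $\rho_1$ with cost $\int H(\sigma)$;
\item[(ii)] If $\gamma$ and $\tilde\gamma$ are regular streamlines and $\gamma(s_0)=\tilde\gamma(\tilde s_0)$, then $\gamma(s_0+s)=\tilde\gamma(\tilde s_0+s)$ for every $s\in\R$ for which both sides are defined.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{e:intensity}, the integral of the left-hand side of \eqref{e:regstream} with respect to $Q$ is at most $K(\sum_k2^{-k}+\|\rho_0+\rho_1\|_{L^1})$. Together with Lemma~\ref{l:plans} this proves (i).

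For (ii), set $\Delta(s)=|\gamma(s_0+s)-\tilde\gamma(\tilde s_0+s)|$. Then $|\Delta'|\leq|e(\gamma)-e(\tilde\gamma)|\leq2$ a.e., and \eqref{e:quot} gives
$$\left|\frac d{ds}\log\Big(1+\frac\Delta\zeta\Big)\right|\leq\min\left\{\frac2\zeta\,,\ \frac W{|\sigma|}(\gamma)+\frac W{|\sigma|}(\tilde\gamma)\right\}\leq2U_\zeta(\gamma)+2U_\zeta(\tilde\gamma)\,.$$
Since $\Delta(0)=0$, we deduce from \eqref{e:regstream} that $\log(1+\Delta(s)/\zeta_k)=o(|\log\zeta_k|)$ as $k\to\infty$. This forces $\Delta(s)=0$.
\end{proof}

\section{Monge solutions: existence, uniqueness and stability}\label{s:monge}

Equation \eqref{e:ode} has no meaning where both densities vanish. We therefore use arclength as the parameter, and regard time as an unknown. The \emph{clock} of a regular streamline $\gamma:[0,L]\to\overline\Omega$ is the solution of
\begin{equation}\label{e:clock}
\clock'=\frac{(1-\clock)\,\rho_0(\gamma)+\clock\,\rho_1(\gamma)}{|\sigma(\gamma)|}\,,\qquad\clock(0)=0\,.
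\end{equation}
By \eqref{e:regstream} this is a linear equation with integrable coefficients.

\begin{definition}[Dacorogna--Moser path]
A \emph{Dacorogna--Moser path} is a regular streamline whose clock satisfies $0<\clock<1$ on $(0,L)$ and $\clock(L)=1$.
\end{definition}

\begin{lemma}\label{l:onepath}
At most one Dacorogna--Moser path starts at a given point, and at most one ends at a given point.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:nonbranch}(ii), of two such paths with the same initial point one is an initial arc of the other. The clocks agree on this arc. The clock of the longer path thus equals $1$ at the end of the arc, so the two paths have the same length. For a common final point, we argue backward from the value $\clock=1$.
\end{proof}

Let $\rho_t'=\rho_t\ind_{\Omega\setminus Z}$. We define a vector field on $\R^{1+d}$ by
$$A(t,x)=\big(\rho_t'(x),\sigma(x)\big)\quad\text{on }(0,1)\times\Omega,\qquad A=0\quad\text{elsewhere.}$$

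\begin{lemma}\label{l:lift}
The following properties hold:
\begin{itemize}
\item[(i)] There is a plan $\Pi$ from $\delta_0\otimes\rho_0'$ to $\delta_1\otimes\rho_1'$, concentrated on curves tangent to $A$, with $i_\Pi=|A|$;
\item[(ii)] Let $\Pi$ be any plan concentrated on curves which are tangent to $A$ and join $\{t=0\}$ to $\{t=1\}$, with $i_\Pi\leq|A|$. Then $\Pi$-a.e.~curve has the form $(\clock,\gamma)$, where $\gamma$ is a Dacorogna--Moser path and $\clock$ is its clock. The image of $\Pi$ under $(\clock,\gamma)\mapsto\gamma$ has intensity at most $|\sigma|$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{t:quot} we have $f=\rho_0'-\rho_1'$, and hence $\div A=\delta_0\otimes\rho_0'-\delta_1\otimes\rho_1'$. Suppose that $\div(aA)=0$ with $0\leq a\leq1$, and let $\bar a=\int_0^1a\,dt$. Testing with functions of $x$ alone gives $\div(\bar a\sigma)=0$. So $(1-\bar a)\sigma$ is a competitor in \eqref{e:beck}, and the minimality of $\sigma$ implies $\bar a\sigma=0$. Since $A$ vanishes wherever $\sigma$ does, $aA=0$. Now (i) follows from Theorem~\ref{t:smirnov}.

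In (ii), a curve tangent to $A$ lies in $(0,1)\times(\Omega\setminus Z)$ for a.e.~value of its arclength. Its spatial component has speed $|\sigma|/|A|>0$ a.e., so the passage to spatial arclength is absolutely continuous in both directions. In the new parameter the curve is $(\clock,\gamma)$, where $\gamma$ is a streamline and $\clock$ solves \eqref{e:clock}. The function $\clock$ is nondecreasing and lies in $(0,1)$ a.e., and hence on all of $(0,L)$. Finally, for $\varphi\geq0$,
$$\int\Big(\int_\gamma\varphi\,ds\Big)\,d\Pi=\int\varphi(x)\,\frac{|\sigma|}{|A|}\,di_\Pi\leq\int_\Omega\varphi\,|\sigma|\,dx\,.$$
By Theorem~\ref{t:nonbranch}(i), almost every $\gamma$ is regular.
\end{proof}

\begin{theorem}[Existence of a Monge solution]\label{t:monge}
Let $\Omega\subset\R^d$ be bounded, convex and open. Let $\rho_0,\rho_1\in L^1(\Omega)$ be nonnegative, and assume that the minimum in \eqref{e:beck} is finite. Then for $\rho_0$-a.e.~$x\in\Omega\setminus Z$ there is exactly one Dacorogna--Moser path $\gamma_x$ starting at $x$. For $x\in Z$ let $\gamma_x$ be the constant curve, and in both cases let $T(x)$ be the final point of $\gamma_x$. Then:
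\begin{itemize}
\item[(i)] The map $x\mapsto\gamma_x$ is $\rho_0$-measurable, $T_\#\rho_0=\rho_1$, and $T$ is injective on a set of full $\rho_0$-measure;
\item[(ii)] The image $Q$ of $\rho_0$ under $x\mapsto\gamma_x$ solves \eqref{e:lagr}, and the minima in \eqref{e:lagr} and \eqref{e:beck} coincide.
\end{itemize}
In particular, every solution of \eqref{e:lagr} is concentrated on regular streamlines.
\end{theorem}

\begin{proof}
Let $Q'$ be the spatial projection of the plan $\Pi$ in Lemma~\ref{l:lift}(i), the curves being parametrized at constant speed. It joins $\rho_0'$ to $\rho_1'$ and satisfies $i_{Q'}\leq|\sigma|$. By inner regularity, $Q'$ is concentrated on a countable union of compact sets of Dacorogna--Moser paths with both endpoints outside $Z$. On this union, evaluation at either endpoint is continuous, and it is injective by Lemma~\ref{l:onepath}. It therefore has a Borel inverse. So $\gamma_x$ exists for $\rho_0'$-a.e.~$x$, and $Q'$ is the image of $\rho_0'$ under $x\mapsto\gamma_x$.

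Since $\rho_0=\rho_1$ a.e.~on $Z$, adding the constant curves gives (i). The resulting plan $Q$ has $i_Q\leq|\sigma|$, so (ii) follows from Lemma~\ref{l:plans}. The last assertion follows from Theorem~\ref{t:nonbranch}(i).
\end{proof}

\begin{theorem}[Uniqueness of the flow]\label{t:flow}
Assume in addition that $\rho_0+\rho_1>0$ a.e.~in $\Omega$. There is a measurable map $X:[0,1]\times\Omega\to\overline\Omega$, unique up to a $\rho_0$-negligible set of initial points, such that:
\begin{itemize}
\item[(i)] For $\rho_0$-a.e.~$x$, the curve $X(\cdot,x)$ is an absolutely continuous solution of \eqref{e:ode}, which is constant if $x\in Z$;
\item[(ii)] $X(t,\cdot)_\#\rho_0=\rho_t$ for every $t\in[0,1]$.
\end{itemize}
The curve $X(\cdot,x)$ is a reparametrization of $\gamma_x$, and $X(1,\cdot)=T$.
\end{theorem}

\begin{proof}
Since $i_Q$ is absolutely continuous, for $\rho_0'$-a.e.~$x$ the clock $\clock_x$ of $\gamma_x$ has positive derivative a.e. Its inverse is then absolutely continuous, and $X(t,x)=\gamma_x(\clock_x^{-1}(t))$ solves \eqref{e:ode}. We put $X(t,x)=x$ on $Z$. With $\Pi$ as in Lemma~\ref{l:lift}(i), for every continuous $\varphi$ we have
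$$\int_\Omega\int_0^1\varphi\big(t,X(t,x)\big)\,dt\,\rho_0'(x)\,dx=\int\varphi\,\frac{\rho_t'}{|A|}\,di_\Pi=\int_0^1\int_\Omega\varphi\,\rho_t'\,dx\,dt\,.$$
As $\rho_t=\rho_0$ a.e.~on $Z$, this gives (ii) for a.e.~$t$, and by continuity for all $t$.

Conversely, let $X$ satisfy (i) and (ii). Then $X(t,\cdot)_\#\rho_0'=\rho_t'$. Hence the graphs $t\mapsto(t,X(t,x))$, weighted by $\rho_0'$, are tangent to $A$ and form a plan with intensity $|A|$. By Lemmas~\ref{l:lift}(ii) and~\ref{l:onepath}, for $\rho_0'$-a.e.~$x$ this graph is the curve $(\clock_x,\gamma_x)$.
\end{proof}

We conclude with the case in which sources and destinations do not overlap.

\begin{theorem}[Stability]\label{t:stability}
In the setting of Theorem~\ref{t:monge}, suppose that $\rho_0\rho_1=0$ a.e. Let $(\rho_0^n,\rho_1^n)$ be data satisfying the hypotheses of that theorem, with fluxes $\sigma_n$ and maps $T_n$. If $\rho_0^n\to\rho_0$, $\rho_1^n\to\rho_1$ and $\sigma_n\to\sigma$ in $L^1(\Omega)$, then
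$$\int_\Omega|T_n-T|\,\rho_0^n\,dx\to0\,,$$
where $T$ is extended to a bounded Borel map on $\Omega$.
\end{theorem}

\begin{proof}
On the zero set of $\sigma_n$, both densities agree a.e.~with $\min\{\rho_0^n,\rho_1^n\}$, which tends to $0$ in $L^1$. Likewise $\rho_t'=\rho_t$. Hence the corresponding space-time fields satisfy $A_n\to A$ in $L^1$. Let $\Pi_n$ be given by Lemma~\ref{l:lift}(i), with curves parametrized at constant speed. The integral of the length with respect to $\Pi_n$ is $\|A_n\|_{L^1}$, so these measures are tight.

Let $\Pi$ be a limit point. It joins $\delta_0\otimes\rho_0$ to $\delta_1\otimes\rho_1$, and $i_\Pi\leq|A|$ by the lower semicontinuity of weighted lengths. If $\psi$ is a continuous field with $\sup|\psi|<1$, the functional $\int_\omega(1-\psi\cdot\omega')\,ds$ is also lower semicontinuous, and therefore
$$\int\Big(\int_\omega(1-\psi\cdot\omega')\,ds\Big)\,d\Pi(\omega)\leq\int\big(|A|-\psi\cdot A\big)\,dt\,dx\,.$$
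Letting $\psi\to A/|A|$ in $L^1(|A|\,dt\,dx)$, we see that $\Pi$-a.e.~curve is tangent to $A$. By Lemmas~\ref{l:lift}(ii) and~\ref{l:onepath}, the joint law of the spatial endpoints under $\Pi$ is $(\mathrm{id},T)_\#\rho_0$. It follows that $(\mathrm{id},T_n)_\#\rho_0^n$ converges weakly to $(\mathrm{id},T)_\#\rho_0$. For every $S\in C(\overline\Omega;\R^d)$, the triangle inequality now gives
$$\limsup_{n\to\infty}\int_\Omega|T_n-T|\,\rho_0^n\,dx\leq2\int_\Omega|T-S|\,\rho_0\,dx\,,$$
and the right-hand side can be made arbitrarily small.
\end{proof}

\end{document}
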